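\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{Learning Poisson, Exponential and Negative Binomial Graphical Models without Incoherence, Eigenvalue or Width Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential family graphical models extend the Poisson, exponential, gamma and negative binomial distributions to networks of counts and positive measurements. Existing guarantees for fitting them assume incoherence, eigenvalue bounds, or bounds on the size of the interactions. We show that none of these is needed. If every edge has partial rank correlation at least $\kappa$ in magnitude, a polynomial-time estimator recovers a graph with $p$ nodes and degree $d$ from $O(d\kappa^{-2}\log(p/\kappa))$ samples. At least $\Omega(\kappa^{-2}\log p)$ samples are necessary, and $d=O(1/\kappa)$ holds automatically. We also show that every model in these families, on any graph and with any parameters, can be learned in total variation in polynomial time. For the Poisson family, the bounds depend polynomially on the largest conditional mean. Both theorems cover interactions of any fixed order.
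\end{abstract}

\section{Introduction}

Many multivariate data sets consist of counts, waiting times or concentrations, for which Gaussian and Ising models are a poor fit. Building on \citet{besag}, \citet{yang} developed graphical models for such data by requiring each variable, given the others, to follow a chosen univariate exponential family. Their leading examples are the Poisson and exponential graphical models. The basic statistical questions are when the graph of such a model can be recovered from about $\log p$ samples, and when the model itself can be fitted efficiently.

Following \citet{mb} and \citet{rwl}, \citet{yang} proved that $\ell_1$-penalized node-wise regression recovers the graph of a pairwise model. Their theorem assumes eigenvalue bounds, incoherence of the Fisher information, and moment bounds on the joint law. Later analyses for this class and its relatives keep conditions of the incoherence or restricted eigenvalue type \citep{cws,ynl,yds}. For Ising models, incoherence has been removed at the price of a sample size at least exponential in the \emph{width}, the largest total interaction at a node \citep{bresler,vuffray,km}. The continuous analogue of \citet{ssw} assumes bounded variables and parameters, and the recent score matching bounds of \citet{smedira} are polynomial in the dimension.

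The Gaussian case suggests how little one might hope to assume. There, $O(d\kappa^{-2}\log p)$ samples determine the graph if the partial correlation on each edge is at least $\kappa$ in magnitude, with no further condition \citep{misra}. That estimator takes time $p^{O(d)}$. Polynomial-time guarantees without a condition number have been proved for subclasses \citep{kkmm}, and there is evidence that this sample size cannot be reached efficiently in general \citep{kkmr}.

Our first result, Theorem~\ref{thm:graph}, gives a guarantee of this form for the Poisson, exponential, gamma and negative binomial models, \emph{in polynomial time}. The partial correlation is replaced by its rank analogue. The one other hypothesis concerns the univariate family alone. The interactions may be arbitrarily strong, and the variables may range over arbitrarily many orders of magnitude.

Our second result, Theorem~\ref{thm:tv}, drops sparsity and edge strength as well. It fits an arbitrary model in these families to any accuracy in total variation, in polynomial time. For Ising models, polynomially many samples are known to suffice \citep{dmr}, but efficient estimators have required a tree structure, random couplings, bounded width or a functional inequality; see \citet{dky}. To our knowledge, no guarantee of either kind was known for the families considered here.

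Both results come from a feature that is usually regarded as a defect of these models: normalizability forces all interactions to have the same sign. Since the variables are non-negative, the gain in likelihood from increasing several parameters is then at most the sum of the separate gains. This lets a greedy fit make progress on every design. It also makes the partition function monotone in each parameter. Rounding all estimates toward stronger repulsion therefore cannot create probability mass in regions that the data never visited.

Several ingredients have precedents. The closest earlier work in spirit is that of \citet{kkmm} on attractive Gaussian models, which uses a different supermodularity property, and that of \citet{bgs} on repulsive Ising models. Greedy fitting is analyzed under smoothness or curvature conditions by \citet{ssz} and \citet{jjr}. \citet{sh} show that sign constraints regularize least squares. Our likelihood bound uses the bracketing method of \citet{ws}; see \citet{bc} for design-free bounds for a different estimator. Our edge test is a generalized covariance measure \citep{sp}, applied to the probability-scale residuals of \citet{liu}. The one-coordinate resampling in Lemma~\ref{lem:iso} adapts an idea of \citet{km}, and choosing the most restrictive hypothesis consistent with the data goes back to \citet{valiant}.

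\section{Exponential Family Graphical Models}\label{sec:model}

\subsection{The Form of the Models}

Let $\nu$ be a measure on $[0,\infty)$, not concentrated at one point, whose Laplace transform is finite on $(0,\infty)$. For a \emph{rate} $u>0$, define the density
\[
f_u(x)=\exp\{-ux-D(u)\},\qquad D(u)=\log\int e^{-ux}\,\nu(dx).
\]
Its mean is $-D'(u)$ and its variance is $D''(u)$.

Let $V=\{1,\dots,p\}$, fix an order $k\ge2$, and write $x^S=\prod_{t\in S}x_t$. The graphical model generated by $\nu$ has density
\begin{equation}\label{eq:model}
P_\theta(x)=\exp\Big\{-\sum_{1\le|S|\le k}\theta_S\,x^S-A(\theta)\Big\},\qquad \theta_{\{r\}}>0,\quad\theta_S\ge0,
\end{equation}
with respect to $\nu^{\otimes p}$. Up to the sign convention, this is the tensor-factorized model of \citet{yang}. A pair $(r,t)$ is an edge if $\theta_S>0$ for some $S\supseteq\{r,t\}$. We write $d$ for an upper bound, over all nodes $r$, on the number of nonzero $\theta_S$ with $r\in S$ and $|S|\ge2$. For pairwise models ($k=2$), this is a bound on the degree.

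Given the other variables, $X_r$ has density $f_{u_r(X)}$, where
\[
u_r(x)=\inner{\theta(r),z_r(x)},\qquad \theta(r)=(\theta_S)_{S\ni r},\qquad z_r(x)=(x^{S\setminus r})_{S\ni r}.
\]
These vectors have $N\le p^{k-1}$ coordinates. We call the coordinate $S=\{r\}$ the intercept.

\paragraph{Exponential and Gamma Graphical Models.}
Take $\nu(dx)=x^{a-1}dx$ with a known shape $a>0$, so that $D(u)=-a\log u+\text{const}$. The exponential model is the case $a=1$.

\paragraph{Negative Binomial Graphical Models.}
Take $\nu(\{x\})=\Gamma(x+a)/(x!\,\Gamma(a))$ on the non-negative integers, so that $D(u)=-a\log(1-e^{-u})$.

\paragraph{Poisson Graphical Models.}
Take $\nu(\{x\})=\mu^x/x!$, so that $D(u)=\mu e^{-u}$. Then \eqref{eq:model} describes the Poisson models whose conditional means are below $\mu$. The Poisson corollary of \citet{yang} assumes such a bound too.

\medskip
In these examples the restriction $\theta_S\ge0$ on the interactions loses nothing. If $\theta_S<0$ and $|S|\ge2$, the normalizing integral diverges as the variables in $S$ grow while the others stay near zero.

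\subsection{The Strength of an Edge}

For a law $\pi$ on the line, define the centered rank
\[
R_\pi(x)=\pi((-\infty,x))+\tfrac12\pi(\{x\})-\tfrac12 .
\]
It takes values in $[-\frac12,\frac12]$ and has mean zero under $\pi$. For a pair $(r,t)$, let $\pi_r$ and $\pi_t$ be the conditional laws of $X_r$ and $X_t$ given $X_{V\setminus\{r,t\}}$. The \emph{partial rank correlation} is
\[
\rho_{rt}=12\,\E\big[R_{\pi_r}(X_r)\,R_{\pi_t}(X_t)\big].
\]
For continuous variables, it is the conditional Spearman correlation averaged over the other variables. It does not depend on the units of measurement. Section~\ref{sec:examples} bounds it in terms of the parameters.

\section{Statistical Guarantees on Learning the Graph}\label{sec:graph}

We observe $2n$ independent samples $X^{(1)},\dots,X^{(2n)}$ from $P_{\theta^*}$, whose edge set is $E^*$. We wish to find the edges with $|\rho_{rt}|\ge\kappa$, where $\kappa\in(0,1]$. Put $\eps=\kappa/2000$ and $s=2\log(6/\eps)$.

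Our loss is the node-conditional likelihood with one tail flattened. Let
\[
\lambda_x(u)=\sup_{v>0}\log\frac{f_v(x)}{f_u(x)}=ux+D(u)-\inf_{v>0}\{vx+D(v)\},
\]
and let $g=\inf\{u>0:\lambda_x(u)\le s\}$. Define $\tilde\lambda_x$ to equal $\lambda_x$ for $u\ge g$, and to follow the tangent line of $\lambda_x$ at $g$ for $u<g$. Set
\begin{equation}\label{eq:loss}
\ell_r(\vt)=\sum_{i=1}^n\tilde\lambda_{X_r^{(i)}}\big(\inner{\vt,z_r(X^{(i)})}\big).
\end{equation}

The \emph{greedy fit} at node $r$ starts from the vector with intercept $1/(1+\max_{i\le n}X_r^{(i)})$ and all other coordinates zero. A \emph{move} either multiplies the vector by a factor in $[\frac12,1]$ or increases a single coordinate. The fit makes $T=\lceil50L(d+2)/\eps\rceil$ moves, where $L$ is the constant in Condition (C1) below. Each move achieves at least half of the largest possible decrease in $\ell_r$. The graph estimate $\widehat E$ is formed in three steps.

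\begin{enumerate}
\item For each $r$, compute the greedy fit $\widehat\theta^{\,r}$. For each $t\ne r$, compute the greedy fit $\widehat\theta^{\,r|t}$ that uses only coordinates $S$ with $t\notin S$. If $\widehat\theta^{\,r}$ already has this form, take $\widehat\theta^{\,r|t}=\widehat\theta^{\,r}$.
\item For each pair $(r,t)$ and each $i>n$, let $q_r^{(i)}$ be the law with rate $\inner{\widehat\theta^{\,r|t},z_r(X^{(i)})}$. Define $q_t^{(i)}$ from $\widehat\theta^{\,t|r}$ in the same way, and put
\[
\widehat\rho_{rt}=\frac{12}{n}\sum_{i=n+1}^{2n}R_{q_r^{(i)}}(X_r^{(i)})\,R_{q_t^{(i)}}(X_t^{(i)}).
\]
\item Include $(r,t)$ in $\widehat E$ if $|\widehat\rho_{rt}|>\kappa/2$, or if
\begin{equation}\label{eq:lr}
\max\Big\{\ell_r(\widehat\theta^{\,r|t})-\ell_r(\widehat\theta^{\,r}),\ \ \ell_t(\widehat\theta^{\,t|r})-\ell_t(\widehat\theta^{\,t})\Big\}>3\eps n .
\end{equation}
\end{enumerate}

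There are at most $p(kT+1)$ greedy fits, and each consists of $T(N+1)$ one-dimensional convex minimizations. For the families of Section~\ref{sec:model}, the running time is $p^k$ times a polynomial in $n$ and the bit length of the data and parameters. Appendix~\ref{app:greedy} gives the accuracy required of the line searches.

\subsection{Conditions}

We use one condition, which involves neither the graph nor the parameters.

\begin{description}
\item[(C1)] There is $L\ge1$ such that $u^2D''(u)\le L$ for all $u>0$.
\end{description}

It says that a small relative change in the rate causes a small change in the law. For the gamma family, $u^2D''(u)=a$. For the negative binomial family, $u^2D''(u)=a(u/2)^2/\sinh^2(u/2)\le a$. For the Poisson family, $u^2D''(u)=\mu u^2e^{-u}\le\mu$.

\subsection{Statement of the Sparsistency Result}

We first record that $\rho_{rt}$ identifies the graph and controls its degree.

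\begin{proposition}\label{prop:rho}
In the model \eqref{eq:model}, $\rho_{rt}\le0$, with equality exactly when $(r,t)$ is not an edge. If $k=2$ and (C1) holds, then $\sum_{t\ne r}|\rho_{rt}|\le12\sqrt L$ for every $r$.
\end{proposition}

\begin{theorem}\label{thm:graph}
There is an absolute constant $C$ with the following property. Consider any model \eqref{eq:model} whose family satisfies (C1), and let $\delta\in(0,\frac12]$. If
\[
n\ \ge\ C\,\frac{kL(d+1)}{\kappa^2}\,\log\frac{np}{\delta},
\]
then, with probability at least $1-\delta$, both of the following hold.
\begin{description}
\item[(a)] (No False Edges) $\widehat E\subseteq E^*$.
\item[(b)] (Edge Recovery) $\widehat E$ contains every edge with $|\rho_{rt}|\ge\kappa$.
\end{description}
In particular, $\widehat E=E^*$ if all edges have $|\rho_{rt}|\ge\kappa$.
\end{theorem}

The next statement shows that the factor $\kappa^{-2}\log p$ cannot be improved in any family.

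\begin{proposition}\label{prop:lower}
For each $\nu$ there are $c,\kappa_0>0$ such that the following holds for $p\ge4$ and $\kappa\le\kappa_0$. Suppose that an estimator recovers the graph with probability at least $\frac12$ for every pairwise model with a single edge satisfying $|\rho_{rt}|\ge\kappa$. Then it uses at least $c\kappa^{-2}\log p$ samples.
\end{proposition}

\subsection{Guarantees for Exponential, Gamma, Negative Binomial and Poisson Models}\label{sec:examples}

By Proposition~\ref{prop:rho}, a pairwise model whose edges all have strength at least $\kappa$ has degree at most $12\sqrt L/\kappa$. Theorem~\ref{thm:graph} therefore gives the following.

\begin{corollary}\label{cor:graph}
Consider a pairwise gamma or negative binomial model with fixed shape, or a pairwise Poisson model with fixed $\mu$. Suppose only that $|\rho_{rt}|\ge\kappa$ on every edge. Then the graph is recovered in polynomial time, with probability at least $1-\delta$, from
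\[
O\Big(\min\{d+1,\ 1/\kappa\}\ \kappa^{-2}\log\frac{p}{\kappa\delta}\Big)
\]
samples.
\end{corollary}

For the two models studied most closely by \citet{yang}, the edge strength has explicit lower bounds.

\begin{proposition}\label{prop:examples}
Let $k=2$. In the exponential model, write $u_r^0=u_r(X)-\theta_{rt}X_t$ and $u_t^0=u_t(X)-\theta_{rt}X_r$. Then, for an absolute constant $c>0$,
\[
|\rho_{rt}|\ge c\;\E\min\Big\{1,\frac{\theta_{rt}}{u_r^0u_t^0}\Big\}.
\]
In the Poisson model, let $Q_{tt}=\E[D''(u_r(X))X_t^2]$ be the diagonal entry of the Fisher information at node $r$. Then
\[
|\rho_{rt}|\ge\frac{3e^{-6\mu}}{1+\mu}\,(1-e^{-\theta_{rt}})\,Q_{tt}.
\]
\end{proposition}

\paragraph{Remarks.}
With their other constants fixed, \citet{yang} require $n\gtrsim d^2\log p\,\log^2\max\{n,p\}$ and edge weights of order at least $\sqrt{d\log p/n}$. Theorem~\ref{thm:graph} has a threshold of the same form, $\kappa\gtrsim\sqrt{d\log(np)/n}$, and no separate requirement on $n$. In the Poisson model, the population version of their dependency condition bounds $Q_{tt}$ below. It therefore already gives $|\rho_{rt}|\gtrsim\min\{1,\theta_{rt}\}$.

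The theorem also covers models whose width is unbounded in every choice of units. In a two-node exponential model, the ratio $\theta_{12}/(\theta_1\theta_2)$ is unchanged by rescaling the variables, and $|\rho_{12}|\to1$ as this ratio tends to infinity.

Finally, the proof treats each node separately. It applies without change to mixed models, in which different nodes have different base measures.

\section{Statistical Guarantees on Learning the Distribution}\label{sec:tv}

We now drop all assumptions on the graph and on the strength of its edges. The parameters can then no longer be estimated individually. Accurate conditional laws are also not enough on their own, since a fitted model might put most of its mass on configurations absent from the sample. We avoid this by setting every parameter to its upper confidence limit.

We use $n$ samples and the unmodified likelihood, that is, \eqref{eq:loss} with $s=\infty$. Let $\Omega_r$ be a known compact box of non-negative vectors with positive intercept that contains $\theta^*(r)$. The box may be arbitrarily large. Put $\tau=C_0N\log(npN/\delta)$, with the absolute constant $C_0$ of Lemma~\ref{lem:dev}. For each $S$, choose any $r\in S$ and set
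\begin{equation}\label{eq:ucb}
\overline\theta_S=\max\Big\{\vt_S:\ \vt\in\Omega_r,\ \ \ell_r(\vt)\le\min_{\Omega_r}\ell_r+\tau\Big\}.
\end{equation}
Each of these is a convex program. The condition we need again concerns only the univariate family.

\begin{description}
\item[(C2)] There is $K\ge1$ such that $\Pr_{Y\sim f_u}(|Y-x|\ge x/K)\ge1/K$ for all $u>0$ and all $x$ in the support of $\nu$.
\end{description}

\begin{theorem}\label{thm:tv}
There is an absolute constant $C$ with the following property. Consider any model \eqref{eq:model} whose family satisfies (C2), and let $\eta,\delta\in(0,\frac12]$. If
\[
n\ \ge\ C\,k\,(2K^2)^{2k}\,p^{3k-1}\,\eta^{-2}\log\frac{np}{\delta},
\]
then $\TV(P_{\overline\theta},P_{\theta^*})\le\eta$ with probability at least $1-\delta$.
\end{theorem}

\begin{corollary}\label{cor:tv}
Fix $k$ and the shape $a$. Every gamma or negative binomial graphical model of order $k$ can be learned to total variation distance $\eta$ by a model of the same family and order. The sample size is polynomial in $p$, $1/\eta$ and $\log(1/\delta)$. If the parameters have $b$ binary digits, the running time is polynomial in these quantities and $b$.

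The same holds for Poisson models, and for Ising models with repulsive interactions of any size, with additional polynomial dependence on $\mu$. For Ising models, $\nu(\{0\})=1$ and $\nu(\{1\})=\mu$.
\end{corollary}

\section{Discussion}

For the non-negative families of \citet{yang}, efficient graph recovery needs only a lower bound on edge strength, and efficient density estimation needs no assumption on the graph or the interactions. The sign restriction that limits what these models can express is also what makes them tractable.

Several questions remain. Our upper and lower bounds for graph recovery differ by a factor of $d$, and by a logarithm when $\kappa$ is superpolynomially small in $p$. Theorem~\ref{thm:tv} uses about $p^5$ samples for pairwise models, far more than the $p^2$ parameters suggest. It returns the parameters of a model and not a sampler; learning to sample is a separate problem that can be hard \citep{rv}. We have not optimized constants or tested the estimators on data. It would also be useful to know which models with positive dependence admit similar guarantees.

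\appendix

\section{Proof of Theorem~\ref{thm:graph}}

Let $h^2(u,v)=1-\int\sqrt{f_uf_v}\,d\nu$, and recall that $\TV(f_u,f_v)\le\sqrt2\,h(u,v)$. With $X$ a fresh draw from $P_{\theta^*}$ and $u_r$ the true rate, put
\[
H_r(\vt)=\E\,h^2\big(\inner{\vt,z_r(X)},u_r(X)\big),\qquad
\ell_r^*=\sum_{i=1}^n\lambda_{X_r^{(i)}}\big(u_r(X^{(i)})\big).
\]
The tangent used to define $\tilde\lambda_x$ has non-positive slope and lies below $\lambda_x$. Hence $\tilde\lambda_x$ is convex, and
\begin{equation}\label{eq:sandwich}
0\le\min\{\lambda_x,s\}\le\tilde\lambda_x\le\lambda_x .
\end{equation}
In particular, $\ell_r(\theta^*(r))\le\ell_r^*$. Call a vector \emph{admissible} if it is non-negative and has a positive intercept. The theorem follows from three lemmas. The first is deterministic and controls the optimization error.

\begin{lemma}\label{lem:greedy}
Assume (C1). Let $\vt^\circ$ be admissible, with at most $d+1$ nonzero coordinates, all of them available to the greedy fit. Then the output $\widehat\theta$ satisfies $\ell_r(\widehat\theta)\le\ell_r(\vt^\circ)+\eps n$.
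\end{lemma}

\noindent The second controls the statistical error. It holds for every family and needs no moment bound.

\begin{lemma}\label{lem:dev}
There is an absolute constant $C_0$ such that the following holds for $m\ge1$, $s\in(0,\infty]$ and $\delta\in(0,\frac12]$. With probability at least $1-\delta$, every admissible $\vt$ with at most $m$ nonzero coordinates satisfies
\[
\ell_r(\vt)-\ell_r^*\ \ge\ nH_r(\vt)-C_0\,m\log(nN/\delta)-6ne^{-s/2}.
\]
\end{lemma}

\noindent The third shows that errors in the two node-wise fits affect the rank correlation only at second order.

\begin{lemma}\label{lem:dr}
Let $\vt$ and $\vt'$ be admissible vectors for nodes $r$ and $t$. Suppose that $\vt_S=0$ whenever $t\in S$, and that $\vt'_S=0$ whenever $r\in S$. Let $q_r$ and $q_t$ be the laws with rates $\inner{\vt,z_r(X)}$ and $\inner{\vt',z_t(X)}$. Then
\[
\big|12\,\E[R_{q_r}(X_r)R_{q_t}(X_t)]-\rho_{rt}\big|\le72\sqrt{H_r(\vt)H_t(\vt')}.
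\]
\end{lemma}

Every greedy fit is admissible and has at most $m=T+1$ nonzero coordinates. Apply Lemma~\ref{lem:dev} at each node with failure probability $\delta/(2p)$. We have $6e^{-s/2}=\eps$, and the hypothesis on $n$ gives $C_0m\log(2pnN/\delta)\le\eps n$. So, with probability at least $1-\delta/2$, every greedy fit $\vt$ at every node $r$ satisfies
\begin{equation}\label{eq:good}
\ell_r(\vt)\ge\ell_r^*+nH_r(\vt)-2\eps n .
\end{equation}
The summands of $\widehat\rho_{rt}$ lie in an interval of length $6$, and they are i.i.d.\ given the first $n$ samples. By Hoeffding's inequality, with probability at least $1-\delta/2$, every $\widehat\rho_{rt}$ is within $\kappa/4$ of its conditional mean. We work on both events.

Lemma~\ref{lem:greedy} gives $\ell_r(\widehat\theta^{\,r})\le\ell_r^*+\eps n$. Suppose that \eqref{eq:lr} fails for a pair $(r,t)$. Then $\ell_r(\widehat\theta^{\,r|t})\le\ell_r^*+4\eps n$, so \eqref{eq:good} yields $H_r(\widehat\theta^{\,r|t})\le6\eps$. Likewise $H_t(\widehat\theta^{\,t|r})\le6\eps$. By Lemma~\ref{lem:dr},
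\begin{equation}\label{eq:close}
|\widehat\rho_{rt}-\rho_{rt}|\le432\eps+\kappa/4<\kappa/2 .
\end{equation}

\noindent\emph{No false edges.} If $(r,t)\notin E^*$, then $\theta^*(r)$ uses no coordinate containing $t$. Lemma~\ref{lem:greedy} gives $\ell_r(\widehat\theta^{\,r|t})\le\ell_r^*+\eps n$, while \eqref{eq:good} gives $\ell_r(\widehat\theta^{\,r})\ge\ell_r^*-2\eps n$. The same holds at $t$, so \eqref{eq:lr} fails. Since $\rho_{rt}=0$ by conditional independence, \eqref{eq:close} shows that the pair is not selected.

\noindent\emph{Edge recovery.} If $|\rho_{rt}|\ge\kappa$, then either \eqref{eq:lr} holds, or \eqref{eq:close} gives $|\widehat\rho_{rt}|>\kappa/2$. In both cases the pair is selected. \qed

\subsection{Proof of Lemma~\ref{lem:greedy}}\label{app:greedy}

We drop the index $r$. We need two further properties of the loss.

First, $\tilde\lambda_x$ is continuously differentiable, and its second derivative is $0$ or $D''(u)$ away from $g$. By (C1), $\tilde\lambda_x(u)+L\log u$ is concave. Hence, for $0\le\alpha\le\frac12$,
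\begin{equation}\label{eq:second}
\tilde\lambda_x((1+\alpha)u)+\tilde\lambda_x((1-\alpha)u)-2\tilde\lambda_x(u)\le-L\log(1-\alpha^2)\le2L\alpha^2 .
\end{equation}

Second, $\tilde\lambda_x(u)\le s+L+ux$. The slope of $\tilde\lambda_x$ is at most $x$, so it suffices to bound $\tilde\lambda_x(0+)$. If $g=0$, this limit is at most $s$. If $g>0$, it equals $s+g(-D'(g)-x)$. The mean $-D'(u)$ tends to the smallest point of the support as $u\to\infty$, and $x$ is at least this point. So $-D'(g)-x\le\int_g^\infty D''\le L/g$, as required.

Let $\vt$ be the current iterate and put $\Gamma=(\ell(\vt)-\ell(\vt^\circ))/n$. By the second property and \eqref{eq:sandwich}, the initial value of $\Gamma$ is at most $s+L+1$. Let $\gamma\ge0$ be the supremum of the decreases in $\ell$ obtainable by one move. Fix $\alpha\in[0,\frac12]$. We bound $\ell(\vt+\frac\alpha2\vt^\circ)$ from both sides.

For a convex function $\phi$ and numbers $y_j\ge0$,
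\[
\sum_j\big[\phi(u+y_j)-\phi(u)\big]\le\phi\Big(u+\sum_jy_j\Big)-\phi(u).
\]
The covariates and the entries of $\vt^\circ$ are non-negative, so this applies to each summand of $\ell$. With $e_S$ the coordinate vectors, it gives
\begin{equation}\label{eq:sub}
\ell\big(\vt+\tfrac\alpha2\vt^\circ\big)-\ell(\vt)\ \ge\sum_{S:\,\vt_S^\circ>0}\Big[\ell\big(\vt+\tfrac\alpha2\vt^\circ_Se_S\big)-\ell(\vt)\Big]\ \ge\ -(d+1)\gamma .
\end{equation}

For the other side, multiplication by $1-\alpha$ is a move, so $\ell((1-\alpha)\vt)\ge\ell(\vt)-\gamma$. By \eqref{eq:second}, $\ell((1+\alpha)\vt)\le\ell(\vt)+\gamma+2Ln\alpha^2$. The point $\vt+\frac\alpha2\vt^\circ$ is the midpoint of $(1+\alpha)\vt$ and $(1-\alpha)\vt+\alpha\vt^\circ$. Convexity therefore gives
\[
\ell\big(\vt+\tfrac\alpha2\vt^\circ\big)-\ell(\vt)\le-\tfrac\alpha2n\Gamma+\tfrac\gamma2+Ln\alpha^2 .
\]
Together with \eqref{eq:sub}, this yields $(d+2)\gamma\ge n(\alpha\Gamma/2-L\alpha^2)$. When $\Gamma>0$, take $\alpha=\min\{\frac12,\Gamma/(4L)\}$ to obtain
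\begin{equation}\label{eq:progress}
\gamma\ge\frac{n}{d+2}\min\Big\{\frac\Gamma8,\ \frac{\Gamma^2}{16L}\Big\}.
\end{equation}

Each move gains at least $\gamma/2$. While $\Gamma>2L$, it multiplies $\Gamma$ by at most $1-1/(16(d+2))$. Since $\log\frac{s+L+1}{2L}\le s/2\le1/\eps$, this phase lasts at most $16(d+2)/\eps+1$ moves. After that, as long as $\Gamma>\eps$, each move either makes $\Gamma\le\eps$ or increases $1/\Gamma$ by at least $1/(32L(d+2))$. This phase lasts at most $32L(d+2)/\eps+1$ moves. The total is at most $T$, and $\Gamma$ never increases. \qed

\medskip
The proof uses only coordinate increments no larger than $\max_S\vt^\circ_S$. By \eqref{eq:progress}, it suffices to solve the line searches to additive accuracy $n\eps^2/(32L(d+2))$, and to reject moves that increase the loss. Bisection does this in time polynomial in the bit length.

\subsection{Proof of Lemma~\ref{lem:dev}}

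We may assume that $m\le N$. Condition on the covariates $z_i=z_r(X^{(i)})$. The responses $Y_i=X_r^{(i)}$ are then independent, with rates $u_i=u_r(X^{(i)})$. We use the following consequence of Sauer's lemma: the indicators of $M$ affine half-spaces in $\mathbb R^m$ take at most $(M+1)^m$ joint values.

\medskip\noindent\emph{Envelopes for one observation.}
Fix $i$ and put $\Lambda_v=f_v/f_{u_i}$. This function is monotone in $x$, and $\E\Lambda_v(Y_i)=1$. For $v<u_i$, the sets $\{\Lambda_v>e^y\}$ are nested half-lines, each of probability at most $e^{-y}$. The same holds for $v>u_i$. Thus $\Pr(\lambda_{Y_i}(u_i)>y)\le2e^{-y}$, and the variable
\[
W_i=\exp\{(\lambda_{Y_i}(u_i)-s)/2\}
\]
has mean at most $3e^{-s/2}$. By \eqref{eq:sandwich}, for every $v>0$,
\begin{equation}\label{eq:env}
\exp\big\{-\tfrac12\big(\tilde\lambda_{Y_i}(v)-\lambda_{Y_i}(u_i)\big)\big\}\le\sqrt{\Lambda_v(Y_i)}+W_i .
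\end{equation}

Let $\zeta=\delta/(8n)$ and $I_i=\{x:\Pr(Y_i\le x)\ge\zeta,\ \Pr(Y_i\ge x)\ge\zeta\}$. With probability at least $1-\delta/4$, we have $Y_i\in I_i$ for all $i$. Since $\Lambda_v$ is monotone with mean one, $\Lambda_v\le1/\zeta$ on $I_i$.

Put $\psi_v(x)=\sqrt{\Lambda_v(x)}\,\mathbf 1\{x\in I_i\}$. For each $x\in I_i$, the map $v\mapsto\psi_v(x)$ is log-concave, hence unimodal, with values in $[0,\zeta^{-1/2}]$. Therefore
\[
\int_0^\infty\E|\partial_v\psi_v(Y_i)|\,dv\le2\zeta^{-1/2}.
\]
Split $(0,\infty)$ into $J=\lceil2n\zeta^{-1/2}\rceil$ intervals, each contributing at most $1/n$ to this integral. For such an interval $U$, let $G_{i,U}=W_i+\sup_{v\in U}\psi_v(Y_i)$. For every $v\in U$,
\begin{equation}\label{eq:bracket}
\E G_{i,U}\le1-h^2(v,u_i)+\tfrac1n+3e^{-s/2}\le\exp\big\{-h^2(v,u_i)+\tfrac1n+3e^{-s/2}\big\}.
\end{equation}

\medskip\noindent\emph{A union bound over cells.}
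Each admissible $\vt$ determines the intervals $U_1,\dots,U_n$ that contain $\inner{\vt,z_1},\dots,\inner{\vt,z_n}$. For a fixed set of $m$ coordinates, this sequence is determined by $n(J-1)$ half-spaces. So at most $B=(NnJ)^m$ sequences occur, and they do not depend on the responses. By independence and Markov's inequality, with probability at least $1-\delta/4$, all of them satisfy
\[
\prod_iG_{i,U_i}\le(4B/\delta)\prod_i\E G_{i,U_i}.
\]
Write $h_i=h(\inner{\vt,z_i},u_i)$. Multiply \eqref{eq:env} over $i$ and use \eqref{eq:bracket}. With probability at least $1-\delta/2$, uniformly in $\vt$,
\begin{equation}\label{eq:emp}
\ell_r(\vt)-\ell_r^*\ge2\sum_ih_i^2-2-2\log(4B/\delta)-6ne^{-s/2}.
\end{equation}

\medskip\noindent\emph{Passing to the population.}
We have
\[
\log(1-h^2(v,u))=D\big(\tfrac{u+v}2\big)-\tfrac12\big(D(u)+D(v)\big).
\]
By convexity of $D$, the distance $h(v,u)$ increases as $v$ moves away from $u$. For $j=1,\dots,n$, the set $\{x:h^2(\inner{\vt,z_r(x)},u_r(x))>j/n\}$ therefore has the form
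\[
\{x:\inner{\vt,z_r(x)}<b_j^-(x)\}\cup\{x:\inner{\vt,z_r(x)}>b_j^+(x)\},
\]
where $b_j^\pm$ do not depend on $\vt$. As $j$ and $\vt$ vary, these sets cut out at most $\Pi=nN^m(4n+1)^m$ subsets of any $2n$ points.

The relative Vapnik--Chervonenkis inequality \citep[Theorem~5.1]{bbl} states that, with probability at least $1-\delta/2$, every set $A$ in such a class satisfies
\[
P(A)-P_n(A)\le2\sqrt{P(A)\log(8\Pi/\delta)/n},
\]
where $P_n$ is the empirical measure. Hence $P(A)\le2P_n(A)+4\log(8\Pi/\delta)/n$. For $y\in[0,1]$, the average $\frac1n\sum_j\mathbf 1\{y>j/n\}$ lies in $[y-1/n,\,y]$. Averaging over $j$ thus gives
\[
nH_r(\vt)\le2\sum_ih_i^2+1+4\log(8\Pi/\delta).
\]
Both $\log B$ and $\log\Pi$ are $O(m\log(nN/\delta))$, so this and \eqref{eq:emp} prove the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:dr}}

Condition on $X_{V\setminus\{r,t\}}$, which fixes $q_r,q_t,\pi_r,\pi_t$. Until the last step, all expectations are conditional. Put
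\[
\alpha_r=\E\,\TV(q_r,f_{u_r(X)}),\qquad\alpha_t=\E\,\TV(q_t,f_{u_t(X)}).
\]
The law $\pi_r$ is the average of $f_{u_r(X)}$ over $X_t$, so $\TV(q_r,\pi_r)\le\alpha_r$. It follows that $\sup|R_{q_r}-R_{\pi_r}|\le\alpha_r$, and likewise at $t$.

A centered rank has mean zero under its own law and takes values in an interval of length one. Hence
\[
\E\big|\E[R_{q_t}(X_t)\mid X_r]\big|\le\alpha_t,\qquad
\E\big|\E[R_{\pi_r}(X_r)\mid X_t]\big|\le\E\,\TV(\pi_r,f_{u_r(X)})\le2\alpha_r .
\]
Now write
\[
R_{q_r}R_{q_t}-R_{\pi_r}R_{\pi_t}=(R_{q_r}-R_{\pi_r})R_{q_t}+R_{\pi_r}(R_{q_t}-R_{\pi_t}).
\]
Condition the first term on $X_r$ and the second on $X_t$. The expectation of the left side is then at most $3\alpha_r\alpha_t$ in magnitude. Finally, average over $X_{V\setminus\{r,t\}}$. Jensen's inequality gives $\E\alpha_r^2\le2H_r(\vt)$ and $\E\alpha_t^2\le2H_t(\vt')$, and the Cauchy--Schwarz inequality completes the proof. \qed

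\section{Proof of Theorem~\ref{thm:tv}}

For a function $F$, put $\|F\|=\E\min\{1,|F(X)|\}$, with $X\sim P_{\theta^*}$. This quantity is subadditive and monotone in $|F|$. The next lemma lets us pass from a polynomial to its individual terms.

\begin{lemma}\label{lem:iso}
Assume (C2). If $F(x)=x_tF_1(x)+F_0(x)$, where $F_0$ and $F_1$ do not depend on $x_t$, then $\|x_tF_1\|\le2K^2\|F\|$.
\end{lemma}

\begin{proof}
Obtain $X'$ from $X$ by redrawing $X_t$ from its conditional law. Then $X'\sim P_{\theta^*}$, and $F(X)-F(X')=(X_t-X_t')F_1(X)$. Given $X$, we have $|X_t-X_t'|\ge X_t/K$ with probability at least $1/K$. Therefore
\[
2\|F\|\ge\E\min\{1,|F(X)-F(X')|\}\ge K^{-1}\|x_tF_1/K\|\ge K^{-2}\|x_tF_1\|.\qedhere
\]
\end{proof}

\noindent\emph{Coverage.}
Apply Lemma~\ref{lem:dev} at every node, with $m=N$, $s=\infty$ and failure probability $\delta/p$. With probability at least $1-\delta$,
\[
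\ell_r(\vt)-\ell_r(\theta^*(r))\ge nH_r(\vt)-\tau\qquad\text{for all $r$ and all }\vt\in\Omega_r .
\]
On this event $\theta^*(r)$ is feasible in \eqref{eq:ucb}, so $\overline\theta_S\ge\theta_S^*$ for every $S$. Moreover, every feasible $\vt$ has $H_r(\vt)\le2\tau/n$.

\medskip\noindent\emph{Tightness.}
Fix a feasible $\vt$. Put $\Delta=\vt-\theta^*(r)$ and
\[
F(x)=\log\frac{f_{\inner{\vt,z_r(x)}}(x_r)}{f_{u_r(x)}(x_r)} .
\]
Since $\min\{1,|\log y|\}\le2|1-y|$ for $y>0$,
\[
\|F\|\le4\,\E\,\TV\big(f_{\inner{\vt,z_r(X)}},f_{u_r(X)}\big)\le4\sqrt{2H_r(\vt)}\le8\sqrt{\tau/n}.
\]
For a set $U\ni r$, let $F_U(x)=\sum_{S\supseteq U}\Delta_Sx^S$. The function $F$ is affine in $x_r$, and its part proportional to $x_r$ is $-F_{\{r\}}$. For $t\notin U$, the part of $F_U$ proportional to $x_t$ is $F_{U\cup\{t\}}$. Applying Lemma~\ref{lem:iso} once for each element of $U$, we get
\[
\|F_U\|\le8(2K^2)^k\sqrt{\tau/n}\qquad(|U|\le k).
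\]
By inclusion--exclusion, $\Delta_Sx^S=\sum_{U\supseteq S,\,|U|\le k}(-1)^{|U\setminus S|}F_U(x)$. This sum has at most $p^{k-|S|}$ terms. Taking $\vt$ to be the maximizer in \eqref{eq:ucb}, we conclude that
\begin{equation}\label{eq:tight}
\big\|(\overline\theta_S-\theta_S^*)\,x^S\big\|\le8\,p^{k-|S|}(2K^2)^k\sqrt{\tau/n}.
\end{equation}

\medskip\noindent\emph{The joint law.}
Let $Z(x)=\sum_S(\overline\theta_S-\theta^*_S)x^S$. By coverage, $Z\ge0$ at \emph{every} configuration. Hence
\[
\frac{P_{\overline\theta}}{P_{\theta^*}}=\frac{e^{-Z}}{\E e^{-Z}}\ge e^{-Z},
\qquad\text{so}\qquad
\TV(P_{\overline\theta},P_{\theta^*})\le\E\big[1-e^{-Z}\big]\le\|Z\| .
\]
Sum \eqref{eq:tight} over $S$, using $\sum_{j\ge1}\binom pjp^{k-j}\le2p^k$. This gives $\|Z\|\le16\,p^k(2K^2)^k\sqrt{\tau/n}$. Since $\tau=O(kp^{k-1}\log(np/\delta))$, the hypothesis on $n$ makes this at most $\eta$. \qed

\section{Proof of Corollary~\ref{cor:tv}}

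\emph{Verifying (C2).} The condition is trivial at $x=0$, so let $x>0$. Let $\xi$ be a standard gamma variable of shape $a$, and put $K_a=2/\min\{\Pr(\xi\le\frac14),\Pr(\xi\ge8)\}$.

In the gamma family, $Y=\xi/u$. If $ux\ge2$, then $\xi\le1$ implies $Y\le x/2$. Otherwise $\xi\ge3$ implies $Y\ge3x/2$. So $K=K_a$ works.

In the negative binomial family, $Y$ given $\xi$ is Poisson with mean $\sigma\xi$, where $\sigma=1/(e^u-1)$. If $x\ge\sigma$ and $\xi\le\frac14$, Markov's inequality gives $Y\le x/2$ with probability at least $\frac12$. If $1\le x<\sigma$ and $\xi\ge8$, Chebyshev's inequality gives $Y\ge4x$ with probability at least $\frac12$. Again $K=K_a$ works.

In the Poisson family, if $x\ge4\mu$, then $\Pr(Y\le x/2)\ge\frac12$. If $1\le x<4\mu$, then $\Pr(|Y-x|\ge1)\ge\frac12$. So $K=\max\{2,4\mu\}$ works. In the Bernoulli family, $K=1+\mu$ works.

\medskip\noindent\emph{Running time.} Suppose that the parameters are multiples of $2^{-b}$ and are at most $2^b$. Let $\Omega_r$ be the corresponding box, with intercept at least $2^{-b}$. On this box $\ell_r$ is convex and can be evaluated in polynomial time, and its gradient is at most exponential in the input length. The ellipsoid method therefore minimizes it over any sub-box, to accuracy $\frac12$, in polynomial time.

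Accept a multiple $v$ of $2^{-b}$ if the computed minimum over $\{\vt_S\ge v\}$ exceeds the computed overall minimum by at most $\tau+1$. On the coverage event, every $v\le\theta_S^*$ is accepted. Bisection finds an accepted $v$ whose successor is rejected or lies outside the box. Then $v\ge\theta_S^*$, and $v\le\vt_S$ for some $\vt\in\Omega_r$ with $\ell_r(\vt)\le\ell_r(\theta^*(r))+\tau+2$. The proof of Theorem~\ref{thm:tv} applies with $\overline\theta_S=v$, up to a change in the absolute constant. \qed

\section{Proofs of Propositions~\ref{prop:rho}, \ref{prop:lower} and \ref{prop:examples}}

Given $X_{V\setminus\{r,t\}}$, the pair $(X_r,X_t)$ has density $\pi(x,y)\propto e^{-u_r^0x-u_t^0y-\beta xy}$, where $u_r^0,u_t^0>0$ and $\beta=\sum_{S\supseteq\{r,t\}}\theta_SX^{S\setminus\{r,t\}}\ge0$. Let $\varrho$ be $12$ times the conditional covariance of the two centered ranks, so that $\rho_{rt}=\E\varrho$. Writing the covariance in terms of two independent copies gives
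\begin{multline}\label{eq:sym}
-\varrho=12\int_{x<x',\,y<y'}\big(R_{\pi_r}(x')-R_{\pi_r}(x)\big)\big(R_{\pi_t}(y')-R_{\pi_t}(y)\big)\\
\times\pi(x,y')\,\pi(x',y)\,\big(1-e^{-\beta(x'-x)(y'-y)}\big)\,d\nu^{\otimes4}.
\end{multline}
The integrand is non-negative, and the integral is positive exactly when $\beta>0$. For fixed $u_r^0$ and $u_t^0$, Fatou's lemma also gives
\begin{equation}\label{eq:linear}
\liminf_{\beta\downarrow0}\,(-\varrho/\beta)>0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:rho}}

The measures $P_\theta$ and $\nu^{\otimes p}$ have the same null sets. So $\beta>0$ with positive probability exactly when $(r,t)$ is an edge, and the first claim follows from \eqref{eq:sym}.

For the second claim, (C1) implies that, for $v<u$,
\[
\TV(f_u,f_v)\le\tfrac12\int_v^u\sqrt{D''(w)}\,dw\le\tfrac12\sqrt L\,\log(u/v).
\]
Put $y_t=\theta_{rt}X_t/u_r(X)$. Treating $y_t\le\frac12$ and $y_t>\frac12$ separately, we get $\TV(f_{u_r(X)},f_{u_r^0})\le2\sqrt L\,y_t$. The rank $R_{\pi_t}(X_t)$ has conditional mean zero, so we may subtract the mean of $R_{\pi_r}$ under $f_{u_r^0}$ from $R_{\pi_r}(X_r)$ without changing $\rho_{rt}$. Hence
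\[
|\rho_{rt}|\le6\,\E\,\TV(f_{u_r(X)},f_{u_r^0})\le12\sqrt L\;\E y_t .
\]
The claim follows because $\sum_ty_t\le1$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Set all intercepts to $1$, and give a single pair the interaction $\beta$. By \eqref{eq:linear}, for small $\kappa$ we can choose $\beta\le1$ with $\beta=O(\kappa)$ and $|\rho_{rt}|\ge\kappa$. Let $P_0$ be the model with no edge. By Jensen's inequality,
\[
\mathrm{KL}(P_\beta\|P_0)\le\beta\big(\E_0X_rX_t-\E_\beta X_rX_t\big)\le\beta^2\sup_{0\le\beta'\le1}\mathrm{Var}_{\beta'}(X_rX_t)=O(\kappa^2),
\]
with a constant that depends only on $\nu$. Fano's inequality over the $\binom p2$ positions of the edge gives the result. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}

In the exponential model, rescaling shows that $\varrho$ depends only on $\beta/(u_r^0u_t^0)$, so take $u_r^0=u_t^0=1$. The function $-\varrho(\beta)$ is continuous and positive on $(0,\infty)$, and it satisfies \eqref{eq:linear}. It remains to consider $\beta\to\infty$. The density of $X_r$ is proportional to $e^{-x}/(1+\beta x)$, and $(1+\beta X_r)X_t$ is a standard exponential variable. Therefore $(\log X_r,\log X_t)/\log\beta$ converges in law to $(-U,U-1)$, with $U$ uniform on $[0,1]$. Spearman's correlation is invariant under increasing maps, and it is continuous at limits with continuous marginals. So $\varrho\to-1$, and $-\varrho\ge c\min\{1,\beta\}$ for all $\beta$.

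In the Poisson model, put $m_r=\mu e^{-u_r^0}$ and $m_t=\mu e^{-u_t^0}$. Keep only the term $x=y=0$, $x'=y'=1$ in \eqref{eq:sym}. Each rank difference is at least $e^{-\mu}/2$. The probabilities of $(0,1)$ and $(1,0)$ have product at least $m_rm_te^{-4\mu}$. Thus
\[
|\rho_{rt}|\ge3e^{-6\mu}(1-e^{-\theta_{rt}})\,\E[m_rm_t].
\]
Finally, $D''(u_r(X))\le m_r$, and the conditional second moment of $X_t$ is at most $m_t+m_t^2$. Hence $Q_{tt}\le(1+\mu)\E[m_rm_t]$. \qed

\end{document}
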